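\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\title{A Short Proof of Discontinuity for the Critical $n$-Laplace System
with Antisymmetric Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n>2$, Schlagenhauf and, independently, Martino and Schikorra found
discontinuous maps $U\in W^{1,n}(B^n,\R^{n+2})$ solving
\[
 -\Div\bigl(|\nabla U|^{n-2}\nabla U\bigr)=\Omega\cdot|\nabla U|^{n-2}\nabla U
\]
with an antisymmetric potential $\Omega\in\bigcap_{q>2}L^{(n,q)}$.
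We give a short, self-contained proof of Schlagenhauf's theorem for its whole
range of parameters. The point is that every sufficiently small error in the
equation, whatever its direction, can be absorbed into the potential. It is
therefore enough to solve the equation to leading order, where the nonlinearity
disappears and a single wedge product gives the solution.
\end{abstract}

\section{Introduction}

In two dimensions, the continuity of weakly harmonic maps can be deduced from
the antisymmetry of the coefficients in their equation: Rivi\`ere \cite{R07}
proved that a $W^{1,2}$ solution of $-\Delta u=\Omega\cdot\nabla u$ on the disk
is continuous whenever $\Omega\in L^2$ is antisymmetric. On the unit ball
$B^n\subset\R^n$, $n>2$, the corresponding critical system is
\begin{equation}\label{eq:system}
 -\Div\bigl(|\nabla u|^{n-2}\nabla u\bigr)=\Omega\cdot|\nabla u|^{n-2}\nabla u
 \qquad\text{in }\mathcal D'(B^n).
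\end{equation}
Here $u$ takes values in $\R^m$, the potential
$\Omega=(\Omega_1,\dots,\Omega_n)$ consists of antisymmetric $m\times m$
matrices, and $\Omega\cdot\nabla u=\sum_\alpha\Omega_\alpha\partial_\alpha u$.
The next question is due to Rivi\`ere \cite[Eq.~(III.23)]{R11}; see also
\cite[Problem~2.5]{SS}.

\begin{question}\label{q}
If $u\in W^{1,n}$ and $\Omega\in L^n$ satisfy \eqref{eq:system}, must $u$ be
continuous?
\end{question}

Firoozye \cite{F} had shown that for $n>2$ a Hardy space bound on the
$n$-Laplacian does not force continuity. On the positive side, weakly
$n$-harmonic maps into spheres are continuous \cite{St,MY}. Martino and
Schikorra \cite{MS23} proved continuity for \eqref{eq:system} when $\Omega$ lies
in the Lorentz space $L^{(n,2)}$ and satisfies an additional curl condition.

Question~\ref{q} was answered in the negative by Schlagenhauf \cite{Sch} and by
Martino and Schikorra \cite{MS26}. This note gives a simpler proof of the main
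theorem of \cite{Sch}, in the following form.

\begin{theorem}\label{thm}
Let $n>2$, $1<p\le\infty$ and $\frac12\le\beta<1$ with $\beta>1/p$. For every
$T\ge1$ the map
\begin{equation}\label{eq:U}
 U(x)=\Bigl(\cos\bigl(t^{1-\beta}\bigr),\ \sin\bigl(t^{1-\beta}\bigr),\
 t^{-(\beta+1/2)}\frac{x}{|x|}\Bigr),\qquad t=T+\log\frac1{|x|},
\end{equation}
belongs to $W^{1,n}\cap L^\infty(B^n,\R^{n+2})$, has
$\nabla U\in L^{(n,p)}(B^n)$, and is discontinuous at the origin. It solves
\eqref{eq:system} with a potential
\[
 \Omega\in\bigcap_{q>2}L^{(n,q)}\bigl(B^n,so(n+2)\otimes\R^n\bigr).
\]
Moreover, $\nabla U\notin L^{(n,1)}$ and $\Omega\notin L^{(n,2)}$.
\end{theorem}

\begin{remark}
In \cite[Theorem~1.2]{Sch} one has $\beta>\frac12$ and $T$ sufficiently large.
The case $\beta=\frac12$, $T=1$ is, up to a factor $2$ in the phase, the example
of \cite[Theorem~1.2]{MS26}. For $n\ge4$ the latter paper also contains an
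example whose potential is a gradient, which we do not treat.
\end{remark}

\noindent\textbf{Discussion.}
Both earlier proofs build the potential from the exact $n$-tension field of $U$.
In \cite{Sch} this field is split into its parts parallel and orthogonal to
$\partial_tU$, and each part is estimated term by term. In \cite{MS26} it is
matched with a matrix ansatz, whose coefficients are solved for and then
estimated.

We replace these steps by one observation, Lemma~\ref{lem:absorb}. Since $n>2$,
there are at least two independent angular derivatives of $U$, and antisymmetric
matrices acting on them can produce \emph{every} vector of $\R^{n+2}$. Hence any
error $O(t^{-\beta-1})$ in the normalized equation is harmless, and neither its
value nor its direction has to be known. All terms in which a derivative falls
on the energy density, on the winding speed or on the amplitude
$t^{-(\beta+1/2)}$ are this small. Only two terms remain, the curvature terms of
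the circle and of the sphere. Both are orthogonal to the tangent of the circle,
so one wedge product with that tangent produces them.

The map \eqref{eq:U} and the polar formula for its $n$-tension field come from
\cite{Sch,MS26}. From \cite{Sch} we also take most of the notation, the use of
wedge products, and the insight that the angular derivatives supply what the
radial one cannot. The algebra in Lemma~\ref{lem:absorb} is the classical fact
that a rigid body not contained in a line has an invertible inertia tensor. The
cut-off argument at the origin is standard.

\medskip
\noindent\textbf{AI Usage.}
The proof and the text of this note were produced by an AI model.

\section{Construction}

\subsection{The Map $U$ and its $n$-tension Field to Leading Order}

We work on $B^n\setminus\{0\}$, where $t>1$. Constants in $O(\cdot)$, $\lesssim$
and $\simeq$ depend only on $n$ and $\beta$, and matrices carry the
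Hilbert--Schmidt norm. A prime denotes $\partial_t=-r\partial_r$, where $r=|x|$.
Put
\[
 a=t^{-\beta-1/2},\qquad v=(1-\beta)t^{-\beta},
\]
and consider the orthonormal vectors
\[
 \gamma=(\cos t^{1-\beta},\sin t^{1-\beta},0),\qquad
 \tau=(-\sin t^{1-\beta},\cos t^{1-\beta},0),\qquad
 \omega=(0,0,x/r)
\]
in $\R^2\times\R^n$. Then $\gamma'=v\tau$ and $\tau'=-v\gamma$, and
\begin{equation}\label{eq:dU}
 U=\gamma+a\omega,\qquad U'=v\tau+a'\omega,\qquad
 \partial_\alpha U=U'\,\partial_\alpha t+a\,\partial_\alpha\omega .
\end{equation}
Let $P$ be the orthogonal projection of $\R^{n+2}$ onto the $(n-1)$-dimensional
space $\{0\}\times x^\perp$. From $\partial_\alpha t=-x_\alpha/r^2$ and
$\partial_\alpha\omega=r^{-1}P(0,0,e_\alpha)$ we get
\begin{equation}\label{eq:polar}
 |\nabla t|^2=r^{-2},\qquad
 \sum_\alpha\partial_\alpha t\,\partial_\alpha\omega=0,\qquad
 \sum_\alpha\partial_\alpha\omega\,(\partial_\alpha\omega)^{\top}=r^{-2}P .
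\end{equation}
Thus $E:=r^2|\nabla U|^2=v^2+(a')^2+(n-1)a^2$. This is a sum of three powers of
$t$ with positive coefficients, so
\begin{equation}\label{eq:E}
 E\simeq t^{-2\beta},\qquad E'/E=O(t^{-1}).
\end{equation}

\begin{lemma}\label{lem:tension}
Define $g$ by $-\Div(|\nabla U|^{n-2}\nabla U)=r^{-2}|\nabla U|^{n-2}g$. Then
\[
 g=N+O(t^{-\beta-1}),\qquad\text{where}\quad N=v^2\gamma+(n-1)a\omega .
\]
\end{lemma}

\begin{proof}
The weight $|\nabla U|^{n-2}=r^{2-n}E^{(n-2)/2}$ is radial, so in polar
coordinates
\[
 r^n\Div\bigl(|\nabla U|^{n-2}\nabla U\bigr)
 =\bigl(E^{(n-2)/2}U'\bigr)'+E^{(n-2)/2}\Delta_{S^{n-1}}U .
\]
Since $\Delta_{S^{n-1}}U=-(n-1)a\omega$ and $U''=-v^2\gamma+v'\tau+a''\omega$,
we obtain
\[
 N-g=v'\tau+a''\omega+\frac{n-2}{2}\,\frac{E'}{E}\,U' .
\]
This is $O(t^{-\beta-1})$ by \eqref{eq:E} and $|U'|\le E^{1/2}$.
\end{proof}

\subsection{Absorption of Errors, the Potential $\Omega$ and the PDE}

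For $X,Y\in\R^{n+2}$ write $X\wedge Y=XY^\top-YX^\top\in so(n+2)$.

\begin{lemma}\label{lem:absorb}
For every smooth $R\colon B^n\setminus\{0\}\to\R^{n+2}$ there is a smooth
$X\colon B^n\setminus\{0\}\to\R^{n+2}$ with
\[
 r^2\,(X\wedge\nabla\omega)\cdot\nabla U=R,\qquad |X|\le|R|/a .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dU} and \eqref{eq:polar}, for any $X$,
\[
 r^2\sum_\alpha(X\wedge\partial_\alpha\omega)\,\partial_\alpha U
 =ar^2\sum_\alpha(X\wedge\partial_\alpha\omega)\,\partial_\alpha\omega
 =a\bigl((n-1)I-P\bigr)X .
\]
The symmetric matrix $(n-1)I-P$ has eigenvalues $n-1$ and $n-2$, both at
least $1$. Take $X=a^{-1}((n-1)I-P)^{-1}R$.
\end{proof}

\begin{proposition}\label{prop}
On $B^n\setminus\{0\}$ the map $U$ solves \eqref{eq:system} pointwise with a
smooth antisymmetric potential satisfying $|\Omega|\simeq r^{-1}t^{-1/2}$.
\end{proposition}

\begin{proof}
Let $A=v^{-1}N\wedge\tau$. We have $N\perp\tau$, and $|N|\simeq a$ because
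$\beta\ge\frac12$ gives $v^2\le a$. Hence
\[
 |A|\simeq a/v\simeq t^{-1/2},\qquad AU'=N+a'A\omega=N+O(t^{-\beta-1}).
\]
By Lemma~\ref{lem:tension}, the error $R=g-AU'$ is $O(t^{-\beta-1})$.
Lemma~\ref{lem:absorb} gives a corresponding $X=O(t^{-1/2})$, and we set
\[
 \Omega=A\,\nabla t+X\wedge\nabla\omega .
\]
By \eqref{eq:dU} and \eqref{eq:polar}, $r^2\,\Omega\cdot\nabla U=AU'+R=g$, which
is the equation. The first summand of $\Omega$ is radial and the second is
angular, so $|A|\le r|\Omega|\lesssim|A|+|X|$. Thus $r|\Omega|\simeq t^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
The map $U$ is bounded, and smooth away from $0$. Its first component takes both
values $\pm1$ in every neighbourhood of $0$, so $U$ is discontinuous there.

\emph{Integrability.} The $L^{(n,q)}$ quasinorm of a function $h$ is the norm of
$s^{1/n}h^*(s)$ in $L^q(ds/s)$, where $h^*$ is the decreasing rearrangement of
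$|h|$. For $0<\sigma<1$ the function $h=r^{-1}t^{-\sigma}$ decreases in $r$,
because $t>1$. Hence $h^*(|B^n|r^n)=r^{-1}t^{-\sigma}$, and the substitution
$s=|B^n|r^n$ gives
\[
 \|h\|_{L^{(n,q)}(B^n)}=c_{n,q}\,\|t^{-\sigma}\|_{L^q(T,\infty)},
 \qquad 1\le q\le\infty .
\]
This is finite exactly when $\sigma>1/q$. By \eqref{eq:E} and
Proposition~\ref{prop}, the choices $\sigma=\beta$ and $\sigma=\frac12$ give all
the Lorentz space assertions on $\nabla U$ and $\Omega$. In particular both lie
in $L^{(n,n)}=L^n$, since $n>2$.

\emph{The origin.} Suppose that $V\in L^{n/(n-1)}(B^n,\R^n)$ and $f\in L^1(B^n)$
satisfy $\Div V=f$ away from $0$. Then $\Div V=f$ in $\mathcal D'(B^n)$. Indeed,
fix $\eta\in C^\infty(\R^n)$ with $\eta=0$ near $0$ and $\eta=1$ outside $B^n$,
and test with $\eta(x/\varepsilon)\varphi(x)$, where
$\varphi\in C_c^\infty(B^n)$. The term containing $\nabla\eta$ is bounded by
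\[
 \|\varphi\|_{L^\infty}\,\|\nabla\eta\|_{L^n}\,
 \|V\|_{L^{n/(n-1)}(B_\varepsilon)}\longrightarrow0
 \qquad(\varepsilon\to0),
\]
and the other terms converge by dominated convergence. Taking $V=U^ie_\alpha$
shows that $\nabla U$ is the weak gradient of $U$, so $U\in W^{1,n}$. Taking
$V=|\nabla U|^{n-2}\nabla U^i$ gives \eqref{eq:system}, by
Proposition~\ref{prop} and because $|\Omega|\,|\nabla U|^{n-1}\in L^1$ by
H\"older's inequality.
\end{proof}

\begin{remark}
The circle may be replaced by a line. Take $\gamma=(t^{1-\beta},0)$,
$\tau=(1,0)$ and $\omega=(0,x/r)$ in $\R\times\R^n$. Then $\tau'=0$, so the term
$v^2\gamma$ drops out of $U''$ and $N$. The other computations are unchanged,
and $U\in L^n$ suffices in the last step. Hence
$(t^{1-\beta},\,t^{-\beta-1/2}x/|x|)$ is an \emph{unbounded} solution of
\eqref{eq:system} in $W^{1,n}(B^n,\R^{n+1})$, with the same Lorentz regularity
of gradient and potential.
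\end{remark}

\begin{thebibliography}{9}

\bibitem{F} N.~B. Firoozye,
\emph{$n$-Laplacian in $\mathcal H^1_{\mathrm{loc}}$ does not lead to
regularity}, Proc. Amer. Math. Soc. \textbf{123} (1995), 3357--3360.

\bibitem{MS23} D.~Martino and A.~Schikorra,
\emph{Regularizing properties of $n$-Laplace systems with antisymmetric
potentials in Lorentz spaces}, arXiv:2305.05961.

\bibitem{MS26} D.~Martino and A.~Schikorra,
\emph{Non-regularizing properties of $n$-Laplace systems with antisymmetric
potentials in critical Lebesgue spaces}, arXiv:2608.23105.

\bibitem{MY} L.~Mou and P.~Yang,
\emph{Regularity for $n$-harmonic maps}, J. Geom. Anal. \textbf{6} (1996),
91--112.

\bibitem{R07} T.~Rivi\`ere,
\emph{Conservation laws for conformally invariant variational problems},
Invent. Math. \textbf{168} (2007), 1--22.

\bibitem{R11} T.~Rivi\`ere,
\emph{The role of integrability by compensation in conformal geometric
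analysis}, S\'emin. Congr. \textbf{22}, Soc. Math. France, 2011, 93--127.

\bibitem{SS} A.~Schikorra and P.~Strzelecki,
\emph{Invitation to $H$-systems in higher dimensions: known results, new facts,
and related open problems}, EMS Surv. Math. Sci. \textbf{4} (2017), 21--42.

\bibitem{Sch} D.~Schlagenhauf,
\emph{A discontinuous solution of the critical $n$-Laplace system with
antisymmetric potential}, arXiv:2608.24393.

\bibitem{St} P.~Strzelecki,
\emph{Regularity of $p$-harmonic maps from the $p$-dimensional ball into a
sphere}, Manuscripta Math. \textbf{82} (1994), 407--415.

\end{thebibliography}
\end{document}
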